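\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\prox}{\mathrm{prox}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\xs}{x^\star}
\newcommand{\ys}{y^\star}
\newcommand{\zs}{z^\star}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\Pt}{\widetilde{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
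\numberwithin{equation}{section}

\begin{document}

\title{Inexact First-Order Primal-Dual Algorithms\\ with Large Steps and Arbitrary Extrapolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the first-order primal-dual algorithm for $\min_x\max_y \ip{Kx}{y}+f(x)+g(x)-h^*(y)$ in Hilbert spaces, with step sizes $\tau,\sigma$, extrapolation parameter $\theta\ge0$, and errors in the gradient of $f$ and in both proximal maps.
We assume that $2\tau L_f+(1+2\theta)\sigma\tau\|K\|^2<4$ if $\theta\ge1/3$, and that $\tau L_f+\sigma\tau\|K\|^2<2$ if $0\le\theta<1/3$.
For summable errors we prove an ergodic $O(1/N)$ rate for the gap at every test point, weak convergence of the averages and, if $\theta>0$, weak convergence of the iterates. Slower decay of the errors gives slower rates.
For every $\theta\ge1/3$, including the standard choice $\theta=1$, the step size condition is also necessary.
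For the Arrow--Hurwicz method, $\theta=0$, the constant $2$ is optimal.
The step size ranges go beyond the known ones even in the absence of errors.
\end{abstract}

\section{Introduction}\label{sec:intro}
Many nonsmooth problems in imaging and data science can be written as
\begin{align}\label{eq:problem}
 \min_{x\in\X}\max_{y\in\Y}~\Lcal(x,y)=\ip{Kx}{y}+f(x)+g(x)-h^*(y),
\end{align}
where $f,g,h$ are convex, $\nabla f$ is $L_f$-Lipschitz and $\|K\|\le L$. A standard method for \eqref{eq:problem} is the primal-dual iteration \cite{CP11,Condat,Vu,CP16}
\begin{align}\label{eq:exact}
 \begin{split}
 y^{n}&=\prox_{\sigma h^*}\big(y^{n-1}+\sigma K(x^{n-1}+\theta(x^{n-1}-x^{n-2}))\big),\\
 x^{n}&=\prox_{\tau g}\big(x^{n-1}-\tau(K^*y^{n}+\nabla f(x^{n-1}))\big).
 \end{split}
\end{align}
The usual choice is $\theta=1$, while $\theta=0$ gives the Arrow--Hurwicz method. When a proximal map has no closed form it is evaluated by an inner solver, and one needs to know how the resulting errors affect the outer iteration.

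For forward-backward methods this was worked out in \cite{Schmidt,Villa}. For \eqref{eq:exact} with $\theta=1$, Condat \cite{Condat} proved convergence under summable errors, and Rasch and Chambolle \cite{RC} obtained rates.
Their basic result \cite[Theorem 3.2]{RC} assumes $\tau L_f+\sigma\tau L^2<1$ and, for summable errors, bounds $\Lcal(X^N,\ys)-\Lcal(\xs,Y^N)$ by $O(1/N)$. Here $(X^N,Y^N)$ are the ergodic averages and $(\xs,\ys)$ is a saddle point.
The dual errors must be of a special kind (type 2 below). Other test points, which are needed for a rate in the primal energy, are covered only if the primal domain is bounded, or if $f=0$ and all errors are of type 2.
Later work includes further error criteria \cite{Jiang,Alves} and errors in both variables on bounded domains \cite{LuYang}.

A separate line of research has enlarged the parameter range of the exact algorithm.
For $f=0$ and $\theta=1$ the optimal condition is $\sigma\tau L^2<4/3$ \cite{HMY,LiYan}.
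Still for $f=0$, Banert, Upadhyaya and Giselsson \cite{BUG} proved weak convergence for $\theta>1/2$ under the optimal condition $(1+2\theta)\sigma\tau L^2<4$, and an ergodic rate at saddle points for $\theta\ge1/2$.
Upadhyaya \cite{Upadhyaya} proved weak convergence for $0<\theta\le1/2$ if
\[
 \sigma\tau L^2<U(\theta):=\frac{4\theta(2-\theta)}{1-2\theta+9\theta^2-4\theta^3}.
\]
This bound is smaller than $2$ and tends to zero with $\theta$.
For $\theta=0$ the iterates can cycle. The ergodic $O(1/N)$ rate was shown for unconstrained bilinear problems in \cite{BGP}, for matrix games with an interior equilibrium in \cite{Nan1}, and recently for all finite matrix games by Nan, Iyengar, Kroer and Das Gupta \cite{Nan2}.
With a smooth term, the best condition we know for \eqref{eq:exact} is still $\tau L_f/2+\sigma\tau L^2<1$ with $\theta=1$ \cite{Condat}. Dai and Yan \cite{DaiYan} recently proved the ergodic rate in this range.

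The purpose of this paper is to improve both the error analysis and the parameter range. We work under the single condition
\begin{align}\label{eq:steps}
 2\tau L_f+k_\theta\,\sigma\tau L^2<4,\qquad
 k_\theta:=\begin{cases}1+2\theta&\text{if }\theta\ge1/3,\\ 2&\text{if }0\le\theta<1/3.\end{cases}
\end{align}
Theorem \ref{thm:main} gives the rates of \cite{RC} under \eqref{eq:steps}, for all test points, without bounded domains, and with errors of types 1, 2 and 3 in both variables. Theorem \ref{thm:weak} gives weak convergence. The step size conditions compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
 & earlier results & this paper (any $f$, with errors)\\
\hline
$\theta=1$ & $4\tau L_f+4\sigma\tau L^2<4$ \cite{RC} & $2\tau L_f+3\sigma\tau L^2<4$\\
 & $2\tau L_f+4\sigma\tau L^2<4$ \cite{Condat,DaiYan} & \\
$\theta>1/2$ & $f=0$, $(1+2\theta)\sigma\tau L^2<4$ \cite{BUG} & $2\tau L_f+(1+2\theta)\sigma\tau L^2<4$\\
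$1/3\le\theta\le1/2$ & $f=0$, $\sigma\tau L^2<U(\theta)$ \cite{Upadhyaya} & $2\tau L_f+(1+2\theta)\sigma\tau L^2<4$\\
$0<\theta<1/3$ & $f=0$, $\sigma\tau L^2<U(\theta)$ \cite{Upadhyaya} & $\tau L_f+\sigma\tau L^2<2$\\
$\theta=0$ (averages) & matrix games \cite{Nan2} & $\tau L_f+\sigma\tau L^2<2$\\
\hline
\end{tabular}
\end{center}
For $\theta\ge1/3$ condition \eqref{eq:steps} is necessary for convergence, so the admissible step sizes are now completely determined in this range. For $\theta=0$ and any $\sigma\tau L^2>2$ the averages can converge to a point which is not a solution. Another consequence is that the classical step sizes, $\tau L_f+\sigma\tau L^2\le1$, give convergence for every $\theta\in(0,1]$.

The proof adds up subgradient inequalities between pairs of iterates that may be far apart, and evaluates the sum by a Fourier transform. The weights are the multipliers of Zames and Falb \cite{ZF} and Willems and Brockett \cite{WB}, which were brought to optimization in \cite{LRP}. In this language, \cite{BUG} uses a multiplier with three terms. We also borrow a continuation argument from \cite{MR} and a quadratic energy from \cite{BGP}. The main new ingredients are the multipliers of Lemma \ref{lem:multiplier} and the way they are used to bound the variation of that energy. For small $\theta$ they have infinitely many terms, and are designed so that the coupling between $x$ and $y$ cancels exactly on an interval of frequencies.

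Section \ref{sec:prox} recalls the notions of inexact proximal points and introduces the multipliers. Section \ref{sec:ipd} contains the rates and the convergence results, and Section \ref{sec:examples} shows in what sense they are sharp. Two technical lemmas are proved in the appendix.

\section{Inexact proximal points and multipliers}\label{sec:prox}
Let $g$ be a proper, convex and lower semicontinuous function on a real Hilbert space and let $\e\ge0$. We write $u\in\partial_\e g(z)$ if $g(x)\ge g(z)+\ip{u}{x-z}-\e$ for all $x$. The following terminology is that of \cite{RC}; see also \cite{Salzo}.

\begin{definition}
A point $z$ approximates $\prox_{\tau g}(y)$ with precision $\e$ in the sense of
\begin{itemize}
 \item type 0, if $\|z-\prox_{\tau g}(y)\|\le\sqrt{2\tau\e}$;
 \item type 1, if $z$ minimizes $g+\|\cdot-y\|^2/(2\tau)$ up to $\e$;
 \item type 2, if $(y-z)/\tau\in\partial_\e g(z)$;
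 \item type 3, if $z=\prox_{\tau g}(y+e)$ for some $e$ with $\|e\|\le\sqrt{2\tau\e}$.
\end{itemize}
We write $z\approx^\e\prox_{\tau g}(y)$ for an approximation of type 1, 2 or 3.
\end{definition}

\begin{lemma}[{\cite{Schmidt}, \cite[Lemma 2.6]{RC}}]\label{lem:r}
For an approximation $z$ of type 1 there is $r$ with $\|r\|\le\sqrt{2\tau\e}$ and $(y-z-r)/\tau\in\partial_\e g(z)$.
\end{lemma}
By definition, the same inclusion holds for type 2 with $r=0$, and for type 3 with $\partial g$ in place of $\partial_\e g$. Type 0 is treated in Remark \ref{rem:type0}.

Next we consider whole sequences of $\e$-subgradients. For sequences indexed by $\Zb$ we write $\ip ux=\sum_n\ip{u_n}{x_n}$, $\Delta x_n=x_n-x_{n-1}$, and $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for the usual norms.

\begin{definition}
A multiplier $M$ is a real sequence $(m_j)\in\ell^1(\Zb)$ such that
\[
 m_j\le0\quad(j\ne0),\qquad m_{-1}<0,\qquad \mu:=\sum_jm_j>0.
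\]
It acts on sequences by $(Mx)_n=\sum_jm_jx_{n+j}$. We identify it with its symbol $M(\omega)=\sum_jm_je^{\ii j\omega}$.
\end{definition}

The first assertion below is the classical positivity property \cite{ZF,WB}, adapted to $\e$-subgradients.

\begin{lemma}\label{lem:positivity}
Let $M$ be a multiplier and let $\psi\ge0$ be convex with $\psi(0)=0$. Let $x,u\in\ell^2$ satisfy $u_n\in\partial_{\e_n}\psi(x_n)$ for all $n$, where $B:=\sum_n\e_n<\infty$. Put $J:=\ip{u}{Mx}+m_0B$. Then
\[
 J\ge\mu\sum_n\big(\ip{u_n}{x_n}+\e_n\big)\ge0,\qquad
 \sum_n\big(|\ip{u_n}{x_n}|+|\ip{u_n}{x_{n-1}}|\big)\le C_M(J+B),
\]
where $C_M$ depends only on $M$.
\end{lemma}
\begin{proof}
Let $c_n=\ip{u_n}{x_n}+\e_n$. The subgradient inequality at the point $0$ gives $0\le\psi(x_n)\le c_n$, so $\psi(x_n)$ is summable. At the point $x_{n+j}$ it gives
\[
 c_{n,j}:=\psi(x_{n+j})-\psi(x_n)+c_n-\ip{u_n}{x_{n+j}}\ge0 .
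\]
The values of $\psi$ cancel in $\sum_nc_{n,j}$. Since $m_0=\mu+\sum_{j\ne0}|m_j|$, we obtain
\[
 J=\mu\sum_nc_n+\sum_{j\ne0}|m_j|\sum_nc_{n,j}.
\]
This proves the first assertion. The second follows from $|\ip{u_n}{x_n}|\le c_n+\e_n$ and $|\ip{u_n}{x_{n-1}}|\le c_{n-1}+c_n+c_{n,-1}$, because $\mu>0$ and $m_{-1}\neq0$.
\end{proof}

For a frequency $\omega\in[-\pi,\pi]$ we use the abbreviations
\[
 t=\omega/2,\qquad p=\sin^2t,\qquad w=e^{-\ii\omega},\qquad E=1+\theta(1-w).
\]
Then $|1-w|^2=4p$ and $|E|^2=1+4\theta(1+\theta)p$. With a multiplier $M$ we associate the functions
\begin{align}\label{eq:RF}
 R=\re M(\omega)\ge\mu,\qquad F=\im\big(e^{\ii t}M(\omega)\big),\qquad \phi=\frac{F}{R\sin t}\quad(\omega\ne0).
\end{align}
Both $R$ and $\phi$ are even in $\omega$. The next lemma is the source of the constant $k_\theta$ in \eqref{eq:steps}. It is proved by an explicit construction in Appendix \ref{app:multiplier}.

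\begin{lemma}\label{lem:multiplier}
Let $\theta\ge0$ and $k>k_\theta$. There is a multiplier $M$ such that $\Mt:=M/\bar E$ is also a multiplier and, for all $\omega\neq0$,
\begin{align}\label{eq:phi}
 0\le\phi\le1,\qquad \phi\,|E|^2\le kp\,(\phi+2\theta).
\end{align}
\end{lemma}

\section{Inexact primal-dual algorithms}\label{sec:ipd}
We consider problem \eqref{eq:problem} under the following assumptions:
\begin{enumerate}
 \item $\X,\Y$ are real Hilbert spaces and $K\colon\X\to\Y$ is linear with $\|K\|\le L$,
 \item $f\colon\X\to\R$ is convex and differentiable, and $\nabla f$ is $L_f$-Lipschitz,
 \item $g$ on $\X$ and $h$ on $\Y$ are proper, convex and lower semicontinuous,
 \item $\Lcal$ has a saddle point $\zs=(\xs,\ys)$.
\end{enumerate}
We write $z=(x,y)$ and $\|z\|_{\tau,\sigma}^2=\|x\|^2/\tau+\|y\|^2/\sigma$. Starting from any $z^0$, with $x^{-1}=x^0$, the inexact algorithm computes for $n\ge1$
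\begin{align}\label{eq:alg}
 \begin{split}
 y^{n}&\approx^{\delta_n}\prox_{\sigma h^*}\big(y^{n-1}+\sigma K(x^{n-1}+\theta(x^{n-1}-x^{n-2}))\big),\\
 x^{n}&\approx^{\e_n}\prox_{\tau g}\big(x^{n-1}-\tau(K^*y^{n}+\nabla f(x^{n-1})+e^n)\big).
 \end{split}
\end{align}
The type of the approximation may differ between the two lines and from step to step.

Throughout this section $\tau,\sigma>0$ and $\theta\ge0$ satisfy \eqref{eq:steps}. We put $a_0=\tau L_f$ and $s=\sigma\tau L^2$, and fix $a>a_0$ and $k>k_\theta$ with
\begin{align}\label{eq:ak}
 2a+ks<4 .
\end{align}
We also fix the multipliers $M,\Mt$ of Lemma \ref{lem:multiplier}. They have the same sum $\mu$, since $E=1$ at $\omega=0$. The letters $c,C$ denote positive constants that depend only on $\theta$, $a_0$ and $s$.

It is convenient to move a given saddle point to the origin. Substitute $(\xs+\sqrt\tau x,\ys+\sqrt\sigma y)$ for the variables, and replace $K,f,g,h^*$ by $\sqrt{\sigma\tau}K$ and
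\begin{gather*}
 f(\xs+\sqrt\tau x)-f(\xs)-\sqrt\tau\ip{\nabla f(\xs)}{x},\\
 g(\xs+\sqrt\tau x)-g(\xs)+\sqrt\tau\ip{\nabla f(\xs)+K^*\ys}{x},\\
 h^*(\ys+\sqrt\sigma y)-h^*(\ys)-\sqrt\sigma\ip{K\xs}{y}.
\end{gather*}
This changes $\Lcal$ by a constant. It turns \eqref{eq:alg} into the same algorithm with $\tau=\sigma=1$, gradient errors $\sqrt\tau e^n$, and unchanged types and precisions. By the optimality conditions at $\zs$, the new data are \emph{normalized}:
\begin{align}\label{eq:normal}
 \|K\|^2\le s,\qquad \nabla f\text{ is $a_0$-Lipschitz},\qquad f,g,h^*\ge0,\qquad f(0)=g(0)=h^*(0)=0 .
\end{align}

\begin{definition}
For normalized data, a trajectory with input $r_n=(r^x_n,r^y_n)$ and tolerances $\e_n,\delta_n\ge0$ consists of points $z_n=(x_n,y_n)$ and vectors $u_n\in\partial_{\e_n}g(x_n)$, $v_n\in\partial_{\delta_n}h^*(y_n)$, $d_n=\nabla f(x_n)$ such that
\begin{align}\label{eq:traj}
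 \begin{split}
 \Delta x_n+K^*y_n+d_{n-1}+u_n&=r_n^x,\\
 \Delta y_n-K(x_{n-1}+\theta\Delta x_{n-1})+v_n&=r_n^y
 \end{split}
\end{align}
for all $n\in\Zb$, and such that all these sequences vanish for $n\le0$. It is called exact if all tolerances are zero.
\end{definition}

If \eqref{eq:traj} holds for $n\ge1$ with nonzero initial values $x_{-1},x_0,y_0$, we can move the terms containing them to the right hand side. This gives a trajectory, and changes only $r_1$ and $r_2$, by at most $C(\|z_0\|+\|x_{-1}\|)$.

\subsection{A stability estimate}
The following inequality takes the place of the usual one-step descent rule.

\begin{lemma}\label{lem:frequency}
Consider a trajectory with $z,r\in\ell^2$ and $B:=\sum_n(\e_n+\delta_n)<\infty$. Then Lemma \ref{lem:positivity} applies to each of
\[
 J_g=\ip{u}{Mx}+m_0\sum_n\e_n,\qquad J_h=\ip{v}{\Mt y}+\widetilde m_0\sum_n\delta_n,\qquad J_f=\ip{x-d/a}{Md},
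\]
and
\begin{align}\label{eq:frequency}
 J_g+J_h+J_f+c\,\theta\|\Delta y\|_2^2\le\ip{r^x}{Mx}+\ip{r^y}{\Mt y}+CB .
\end{align}
\end{lemma}
\begin{proof}
We have $\|d_n\|\le a_0\|x_n\|$, so $d,u,v\in\ell^2$ by \eqref{eq:traj}. Hence Lemma \ref{lem:positivity} applies to $J_g$ and $J_h$. Since $\nabla f$ is $a$-Lipschitz, $\psi=f^*-\|\cdot\|^2/(2a)$ is convex \cite[Theorem 18.15]{BC}, and $x-\nabla f(x)/a\in\partial\psi(\nabla f(x))$ for every $x$. In particular $\psi\ge\psi(0)=0$. So the lemma also applies to $J_f$, with points $d_n$ and subgradients $x_n-d_n/a$.

Complexify the spaces, with inner products antilinear in the first argument, and let $\hat x(\omega)=\sum_nx_ne^{-\ii n\omega}$. Then \eqref{eq:traj} reads
\[
 \hat u=\hat r^x-(1-w)\hat x-K^*\hat y-w\hat d,\qquad \hat v=\hat r^y-(1-w)\hat y+wEK\hat x .
\]
Parseval's identity and $\bar E\Mt=M$ give
\begin{align}\label{eq:parseval}
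 \ip u{Mx}+\ip v{\Mt y}+J_f+\frac1{2\pi}\int_{-\pi}^{\pi}Q\,\mathrm d\omega=\ip{r^x}{Mx}+\ip{r^y}{\Mt y},
\end{align}
where
\[
 Q=P\|\hat x\|^2+\Pt\|\hat y\|^2+\frac Ra\|\hat d\|^2+\re\Big[(M-w\bar M)\big(\ip{\hat y}{K\hat x}-\ip{\hat x}{\hat d}\big)\Big]
\]
with $P=\re[(1-\bar w)M]$ and $\Pt=\re[(1-\bar w)\Mt]$.

We compute the coefficients from \eqref{eq:RF} and the identities $1-\bar w=-2\ii e^{\ii t}\sin t$, $(1-\bar w)E=1-\bar w+4\theta p$ and $M-w\bar M=2\ii e^{-\ii t}F$. The result is
\[
 P=2pR\phi,\qquad \Pt=\frac{2pR(\phi+2\theta)}{|E|^2},\qquad |M-w\bar M|^2=4pR^2\phi^2 .
\]
By \eqref{eq:phi}, $P$ and $\Pt$ are nonnegative and $|M-w\bar M|^2\le\min\{2PR,\,kP\Pt\}$. Young's inequality therefore yields
\begin{align*}
 |M-w\bar M|\,\|\hat x\|\|\hat d\|&\le\frac a2P\|\hat x\|^2+\frac Ra\|\hat d\|^2,\\
 |M-w\bar M|\sqrt s\,\|\hat x\|\|\hat y\|&\le\Big(1-\frac a2\Big)P\|\hat x\|^2+\frac{ks}{4-2a}\Pt\|\hat y\|^2 .
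\end{align*}
Hence $Q\ge(1-\frac{ks}{4-2a})\Pt\|\hat y\|^2$, and the factor in front is positive by \eqref{eq:ak}. Moreover $\Pt\ge\mu\theta|1-w|^2/(1+2\theta)^2$. So the integral term in \eqref{eq:parseval} is at least $c\,\theta\|\Delta y\|_2^2$, which proves \eqref{eq:frequency}.
\end{proof}

Trajectories are in general not square summable. We get around this by adding a little strong convexity. For $\lambda>0$ let $g_\lambda=g+\frac\lambda2\|\cdot\|^2$ and $h^*_\lambda=h^*+\frac\lambda2\|\cdot\|^2$. The data $(K,f,g_\lambda,h^*_\lambda)$ again satisfy \eqref{eq:normal}. The following lemma is proved in Appendix \ref{app:homotopy}.

\begin{lemma}\label{lem:homotopy}
Let $\lambda>0$. Every exact trajectory for $(K,f,g_\lambda,h^*_\lambda)$ with $r\in\ell^2$ satisfies $z\in\ell^2$.
\end{lemma}

We now introduce
\[
 S_n=\ip{u_n+d_n}{x_n}+\ip{v_n}{y_n},\qquad H(z)=\|x\|^2+\|y\|^2+\ip{Kx}{y}.
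\]
Condition \eqref{eq:steps} implies $s<12/5$. Thus $\|K\|<2$, and $H(z)\ge(1-\sqrt s/2)\|z\|^2$ is the square of an equivalent Hilbert norm.

\begin{proposition}\label{prop:stability}
For every trajectory and every $N\ge1$,
\begin{multline}\label{eq:stability}
 \max_{n\le N}\|z_n\|^2+\sum_{n=1}^N\Big(|S_n|+\theta\|\Delta z_n\|^2+\big(H(z_n)-H(z_{n-1})\big)_+\Big)\\
 \le C\Big(\sum_{n=1}^N\|r_n\|\Big)^2+C\sum_{n=1}^N(\e_n+\delta_n).
\end{multline}
\end{proposition}
\begin{proof}
\emph{Step 1.} Assume that $z\in\ell^2$ and that $A=\|r\|_1$ and $B=\sum_n(\e_n+\delta_n)$ are finite. We prove \eqref{eq:stability} for $N=\infty$.

Put $W=A\|z\|_\infty+B$. The right hand side of \eqref{eq:frequency} is at most $CW$ and all terms on the left are nonnegative. So $J_g,J_h,J_f$ and $\theta\|\Delta y\|_2^2$ are each at most $CW$. By Lemma \ref{lem:positivity}, each of the sequences
\begin{gather*}
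 \ip{u_n}{x_n},\qquad\ip{u_n}{x_{n-1}},\qquad\ip{v_n}{y_n},\qquad\ip{v_n}{y_{n-1}},\\
 \ip{x_n-d_n/a}{d_n},\qquad\ip{x_n-d_n/a}{d_{n-1}}
\end{gather*}
has $\ell^1$-norm at most $CW$. Cocoercivity of $\nabla f$ gives $\|d_n\|^2\le a_0\ip{x_n}{d_n}$, and therefore $\ip{x_n-d_n/a}{d_n}\ge(1-a_0/a)\ip{x_n}{d_n}\ge0$. Hence the same $\ell^1$-bound holds for $\ip{x_n}{d_n}$, then for $\|d_n\|^2$, and then for $\ip{x_n}{d_{n-1}}$. In particular $\sum_n|S_n|\le CW$.

Now let
\begin{align*}
 \alpha_n&:=\Delta x_n+K^*y_n=r^x_n-u_n-d_{n-1},\\
 \beta_n&:=\Delta y_n-K(x_{n-1}+\theta\Delta x_{n-1})=r^y_n-v_n .
\end{align*}
Expanding the first expressions for $\alpha_n$ and $\beta_n$ shows that
\[
 H(z_n)-H(z_{n-1})=\ip{\alpha_n}{x_n+x_{n-1}}+\ip{\beta_n}{y_n+y_{n-1}}+\theta\ip{K\Delta x_{n-1}}{\Delta y_n+2y_{n-1}}.
\]
In the last term we insert $K^*y_{n-1}=\alpha_{n-1}-\Delta x_{n-1}$ and use $\ip{K\Delta x_{n-1}}{\Delta y_n}\le\|\Delta x_{n-1}\|^2+\|\Delta y_n\|^2$. This gives
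\begin{align}\label{eq:energy}
 H(z_n)-H(z_{n-1})+\theta\|\Delta x_{n-1}\|^2\le\gamma_n,
\end{align}
where
\[
 \gamma_n=|\ip{\alpha_n}{x_n+x_{n-1}}|+|\ip{\beta_n}{y_n+y_{n-1}}|+2\theta|\ip{\alpha_{n-1}}{\Delta x_{n-1}}|+\theta\|\Delta y_n\|^2 .
\]
The second expressions for $\alpha_n,\beta_n$ and the bounds above imply $\sum_n\gamma_n\le CW$. Since $H(z_0)=0$ and $H\ge c\|\cdot\|^2$, it follows from \eqref{eq:energy} and its partial sums that the left hand side of \eqref{eq:stability} is at most $CW$. In particular $\|z\|_\infty^2\le C(A\|z\|_\infty+B)$. So $\|z\|_\infty\le C(A+\sqrt B)$ and $W\le C(A^2+B)$, as required.

\emph{Step 2.} Take any trajectory, fix $N$, and let $\lambda>0$. For $n\le N$ we have $u_n+\lambda x_n\in\partial_{\e_n}g_\lambda(x_n)$ and $v_n+\lambda y_n\in\partial_{\delta_n}h^*_\lambda(y_n)$. Thus $z_1,\dots,z_N$ is the beginning of a trajectory for $(K,f,g_\lambda,h_\lambda^*)$ with input $r_n+\lambda z_n$. Continue it for $n>N$ by exact proximal steps, with zero input and zero tolerances.

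After shifting the index by $N$ and moving $z_N$ and $x_{N-1}$ into the input, the continuation is an exact trajectory with finitely supported input. By Lemma \ref{lem:homotopy} it lies in $\ell^2$. So Step 1 applies to the whole new trajectory, with a constant that does not depend on $\lambda$. Dropping the terms with $n>N$ on the left, we obtain \eqref{eq:stability} with $S_n+\lambda\|z_n\|^2$ in place of $S_n$ and $r_n+\lambda z_n$ in place of $r_n$. The points $z_1,\dots,z_N$ do not depend on $\lambda$, and we let $\lambda\to0$.
\end{proof}

\subsection{The convex case: ergodic rates}
We return to algorithm \eqref{eq:alg} and measure its errors by
\begin{align}\label{eq:AB}
 A_N=\sum_{n=1}^N\Big(\sqrt\tau\|e^n\|+\sqrt{2\e_n}+\sqrt{2\delta_n}\Big),\qquad B_N=\sum_{n=1}^N(\e_n+\delta_n).
\end{align}
Here a precision that belongs to an approximation of type 2 is omitted from $A_N$, and one that belongs to an approximation of type 3 is omitted from $B_N$.

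\begin{theorem}\label{thm:main}
Let $\theta\ge0$ and $\tau,\sigma>0$ satisfy \eqref{eq:steps}. Let $z^n=(x^n,y^n)$ be generated by \eqref{eq:alg}, and put $X^N=\frac1N\sum_{n=1}^Nx^n$ and $Y^N=\frac1N\sum_{n=1}^Ny^n$. For a saddle point $\zs$ let
\[
 D_N=\|z^0-\zs\|_{\tau,\sigma}+A_N+\sqrt{B_N}.
\]
Then for all $N\ge1$ and all $z=(x,y)\in\dom g\times\dom h^*$,
\begin{align}
 \Lcal(X^N,y)-\Lcal(x,Y^N)&\le\frac{C}{N}\,D_N\big(D_N+\|z-\zs\|_{\tau,\sigma}\big),\label{eq:gap}\\
 \|z^N-\zs\|_{\tau,\sigma}^2+\theta\sum_{n=1}^N\|z^n-z^{n-1}\|_{\tau,\sigma}^2&\le CD_N^2 .\label{eq:bounded}
\end{align}
The constant $C$ depends only on $\theta$, $\tau L_f$ and $\sigma\tau L^2$.
\end{theorem}

\begin{remark}
For $\theta=1$, $z=\zs$ and dual errors of type 2, \eqref{eq:gap} is the estimate of \cite[Theorem 3.2]{RC} up to the value of the constant. In their smaller range of step sizes that constant is explicit. We have not tried to optimize $C$, and it is not claimed to stay bounded near the boundary of \eqref{eq:steps}.
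\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We normalize at $\zs$. By Lemma \ref{lem:r}, the iterates satisfy \eqref{eq:traj} for $n\ge1$ with
\[
 \|r^x_n\|\le\sqrt\tau\|e^n\|+\sqrt{2\e_n},\qquad\|r_n^y\|\le\sqrt{2\delta_n}.
\]
For type 2 the corresponding term $\sqrt{2\e_n}$ or $\sqrt{2\delta_n}$ is absent, and for type 3 the corresponding tolerance is zero. Moving the initial values into the input, we obtain a trajectory with $\sum_{n\le N}\|r_n\|\le CD_N$ whose tolerances up to time $N$ add up to $B_N$. So the left hand side of \eqref{eq:stability} is at most $CD_N^2$. This proves \eqref{eq:bounded}, where the term $n=1$ is handled by the triangle inequality.

The subgradient inequalities for $f$, $g$ and $h^*$ at $z_n$ give
\begin{align}\label{eq:onestep}
 \Lcal(x_n,y)-\Lcal(x,y_n)\le S_n+\e_n+\delta_n-\ip{\xi_n}{z},\qquad \xi_n:=(u_n+d_n+K^*y_n,\;v_n-Kx_n),
\end{align}
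where $\e_n,\delta_n$ are the tolerances of the trajectory. By \eqref{eq:traj},
\begin{align}\label{eq:xi}
 \xi_n=r_n-\Delta z_n+\big(\Delta d_n,\;\theta K\Delta x_{n-1}-K\Delta x_n\big).
\end{align}
All terms except $r_n$ telescope. Hence
\[
 \Big\|\sum_{n=1}^N\xi_n\Big\|\le\sum_{n=1}^N\|r_n\|+C\max_{n\le N}\|z_n\|\le CD_N .
\]
The sum of \eqref{eq:onestep} over $n=1,\dots,N$ is therefore at most $CD_N^2+CD_N\|z\|$. Jensen's inequality gives \eqref{eq:gap}.
\end{proof}

Since the test point is arbitrary, we also get rates for the primal energy $\mathcal E(x)=f(x)+g(x)+h(Kx)$, whether or not the errors are summable.

\begin{corollary}\label{cor:rates}
Let $\alpha>0$ and $\|e^n\|=O(n^{-\alpha-1/2})$. Let the precisions $\e_n,\delta_n$ be $O(n^{-2\alpha-1})$ for approximations of type 1 or 3, and $O(n^{-2\alpha})$ for approximations of type 2. Then, uniformly for $(x,y)$ in bounded subsets of $\dom g\times\dom h^*$,
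\[
 \Lcal(X^N,y)-\Lcal(x,Y^N)\le
 \begin{cases}
 O(N^{-1})&\text{if }\alpha>1/2,\\
 O(\ln^2(N)/N)&\text{if }\alpha=1/2,\\
 O(N^{-2\alpha})&\text{if }\alpha<1/2.
 \end{cases}
\]
If $h$ is Lipschitz continuous, the same rates hold for $\mathcal E(X^N)-\mathcal E(\xs)$.
\end{corollary}
\begin{proof}
In the three cases $D_N^2$ is $O(1)$, $O(\ln^2N)$ and $O(N^{1-2\alpha})$, so the first claim follows from \eqref{eq:gap}. If $h$ is Lipschitz, then $\dom h^*$ is bounded. It remains to use $\mathcal E(X^N)=\sup_{y\in\dom h^*}\Lcal(X^N,y)$ and $\mathcal E(\xs)\ge\Lcal(\xs,Y^N)$.
\end{proof}

\subsection{The convex case: weak convergence}
The last step uses the classical arguments of Opial \cite{Opial} and Passty \cite{Passty}.

\begin{theorem}\label{thm:weak}
In the setting of Theorem \ref{thm:main}, assume that $A_N$ and $B_N$ are bounded. Then $(X^N,Y^N)$ converges weakly to a saddle point. If $\theta>0$, then $(x^n,y^n)$ converges weakly to the same point.
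\end{theorem}
\begin{proof}
By \eqref{eq:bounded}, the iterates $z^n$ and their averages $Z^N$ are bounded. For fixed $(x,y)\in\dom g\times\dom h^*$, the function $(x',y')\mapsto\Lcal(x',y)-\Lcal(x,y')$ is weakly lower semicontinuous. So \eqref{eq:gap} shows that every weak cluster point of $(Z^N)$ is a saddle point.

If $\theta>0$, then \eqref{eq:stability} gives $S_n\to0$ and $\Delta z_n\to0$. The input and the tolerances tend to zero as well, and $\xi_n\to0$ by \eqref{eq:xi}. Now \eqref{eq:onestep} shows that every weak cluster point of $(z^n)$ is a saddle point.

It remains to prove uniqueness of the cluster points. In the original variables $H(z)=\|z\|_{\tau,\sigma}^2+\ip{Kx}y$. Let $\ip\cdot\cdot_H$ be the associated inner product. For every saddle point $\zs$, the nonnegative sequence $H(z^n-\zs)$ has summable positive increments by \eqref{eq:stability}, so it converges. Hence $\ip{z^n}{z'-z''}_H$ converges for any two saddle points $z',z''$, and so does $\ip{Z^N}{z'-z''}_H$. If $z'$ and $z''$ are both weak cluster points of $(Z^N)$, or both of $(z^n)$, it follows that $H(z'-z'')=0$. Finally, a weak limit of $(z^n)$ is also the weak limit of its averages.
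\end{proof}

\begin{remark}\label{rem:type0}
Suppose that both steps in \eqref{eq:alg} are of type 0. Then $z^n$ may be infeasible, and as in \cite[Appendix A.2]{RC} we consider the exact proximal points $\bar z^n$ at the same arguments. In normalized variables $\zeta_n=z_n-\bar z_n$ satisfies $\|\zeta_n\|\le\sqrt{2\e_n}+\sqrt{2\delta_n}$; we put $\zeta_0=\zeta_{-1}=0$. The points $\bar z_n$ solve \eqref{eq:traj} with zero tolerances and
\[
 \|r_n\|\le\sqrt\tau\|e^n\|+C\big(\|\zeta_n\|+\|\zeta_{n-1}\|+\|\zeta_{n-2}\|\big).
\]
So both theorems hold for $\bar z^n$, with the full sum $A_N$ from \eqref{eq:AB} and with $B_N=0$. If $A_N$ is bounded, then $\zeta_n\to0$, and Theorem \ref{thm:weak} also holds for $z^n$.
\end{remark}

\section{Examples}\label{sec:examples}
We now examine how far the results can be improved. By rescaling it is enough to give examples with $\tau=\sigma=1$, $L_f=a_0$ and $L=\sqrt s$.

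\subsection{The step sizes for $\theta\ge1/3$}
We add a quadratic term to the example of \cite{BUG}.

\begin{proposition}\label{prop:linear}
If $2\tau L_f+(1+2\theta)\sigma\tau L^2\ge4$, there are a problem on $\R\times\R$ and a starting point for which the exact iterates do not converge. If the inequality is strict, their averages are unbounded.
\end{proposition}
\begin{proof}
Take $K=\sqrt s$, $f(x)=a_0x^2/2$ and $g=h^*=0$. The map $(x^{n-1},y^n)\mapsto(x^n,y^{n+1})$ is linear, with matrix
\[
 \begin{pmatrix}1-a_0&-\sqrt s\\ \sqrt s\,(1-(1+\theta)a_0)&1-(1+\theta)s\end{pmatrix}.
\]
Its characteristic polynomial takes the value $4-2a_0-(1+2\theta)s$ at $-1$. So there is a real eigenvalue $\le-1$, which is $<-1$ in the strict case. Choose $z^0$ such that $(x^0,y^1)$ is a corresponding eigenvector.
\end{proof}
Thus, for $\theta\ge1/3$, the iterates converge weakly for all problems and all starting points if and only if \eqref{eq:steps} holds.

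\subsection{The step sizes for $\theta=0$}
For $\theta=0$ and $f=0$ the linear example only excludes $\sigma\tau L^2>4$. The true obstruction is a nonlinear orbit of period four. Cycles on roots of unity were used against the heavy-ball method in \cite{GTD}.

\begin{proposition}\label{prop:cycle}
Let $\theta=0$ and $\sigma\tau L^2>2$. There are a problem on $\R^2\times\R^2$ with $f=0$ and a unique saddle point, and a starting point, such that the averages of the exact iterates converge to a different point.
\end{proposition}
\begin{proof}
Identify $\R^2$ with $\mathbb C$ and let $\eta=s/2-1>0$. Take $K=\sqrt s\,\mathrm{Id}$, $h^*=0$ and
\[
 g(x)=\eta\max\Big\{|\re x|+|\im x|,\;\frac{1+\re x}2\Big\}.
\]
A saddle point satisfies $K\xs=0$. Since $g$ is affine near $0$, the only saddle point is $(0,-\eta/(2\sqrt s))$.

Let $x^n=\ii^n$ and $y^n=-\frac{\sqrt s}2(1+\ii)\ii^n$. Then
\[
 y^n-y^{n-1}=\sqrt s\,x^{n-1},\qquad u^n:=x^{n-1}-x^n-\sqrt s\,y^n=\eta(1+\ii)\ii^n .
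\]
Both coordinates of $u^n$ are $\pm\eta$, so $g(x)\ge\ip{u^n}{x}$ for all $x\in\R^2$. At $x=x^n$ both sides equal $\eta$. Hence $u^n\in\partial g(x^n)$, and $(x^n,y^n)$ solves \eqref{eq:exact}. The averages tend to $(0,0)$.
\end{proof}

\subsection{The dependence on the errors}
The terms $A_N^2/N$ and $B_N/N$ in \eqref{eq:gap} have the right order. Take $\X=\Y=\R$, $K=0$ and $f=h^*=0$, and test at the saddle point $0$. For $g(x)=\eta|x|$, $z^0=0$ and $e^n=-2\eta$ with $\eta>0$, exact proximal steps give $x^n=n\eta$. The gap is then $\eta^2(N+1)/2\ge A_N^2/(8N)$. For $g(x)=|x|$, the constant sequence $x^n=\e$ consists of approximations of type 2 with precision $\e$, and the gap is $\e=B_N/N$.

\section{Conclusion and Outlook}
We have shown that the inexact primal-dual algorithm keeps its ergodic rate, at every test point and with errors in both variables, under condition \eqref{eq:steps}. For $\theta\ge1/3$ this is exactly the range in which the error-free algorithm converges. The $O(1/N)$ rate needs no extrapolation at all, and any positive amount of extrapolation makes the iterates converge.

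Some questions are left open. We have not determined the exact range of step sizes for $0<\theta<1/3$, nor for $\theta=0$ with $L_f>0$. The jump of $k_\theta$ at $1/3$ comes from our use of two families of multipliers, and we do not expect it to reflect the behavior of the algorithm. It would also be useful to find good values for the constant $C$, and to see whether multipliers can enlarge the step sizes of the accelerated algorithms in \cite{RC}, which we have not considered.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:multiplier}}\label{app:multiplier}
\begin{proof}
Let $q=\theta/(1+\theta)$. Since $\bar E=(1+\theta)(1-qe^{\ii\omega})$, the coefficients of $\Mt$ are
\[
 \widetilde m_j=\frac1{1+\theta}\sum_{l\ge0}q^lm_{j-l}=\frac{m_j}{1+\theta}+q\,\widetilde m_{j-1}.
\]
If $M$ is a multiplier, they are absolutely summable with sum $\mu$, they are nonpositive for $j<0$, and $\widetilde m_{-1}<0$. By the recursion, $\Mt$ is a multiplier as soon as
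\begin{align}\label{eq:m1}
 \sum_{l\ge0}q^lm_{1-l}\le0 .
\end{align}
So we have to find a multiplier that satisfies \eqref{eq:m1}, and \eqref{eq:phi} for $0<t\le\pi/2$.

\medskip
\emph{The case $\theta\ge1/3$.} Let $\rho=(1-q)^2\in(0,1)$ and
\[
 M=(49+\rho)-34\,\bar w-(1-\rho)\,w-9\,w^2-5\,w^3 .
\]
This is a multiplier with $\mu=2\rho$. The left hand side of \eqref{eq:m1} is
\[
 -34+(49+\rho)q-(1-\rho)q^2-9q^3-5q^4=-(1-q)^2(34+18q+4q^2)<0 .
\]
Using $\cos\omega=1-2p$, $\cos2\omega=1-8p+8p^2$ and $\cos3\omega=1-18p+48p^2-32p^3$, we find
\begin{align*}
 R&=8p\big(9+p+20(1-p)^2\big)+2\rho(1-p),\\
 F&=50\sin t-25\sin3t+5\sin5t=80\sin^5t .
\end{align*}
Hence $0\le\phi=80p^2/R\le10p/(9+p)\le1$.

It is enough to prove the second inequality in \eqref{eq:phi} with $1+2\theta$ in place of $k$. With $\kappa=2\theta(1+2\theta)$ it then reads
\[
 \phi\le\frac{\kappa p}{1-p+\kappa p}.
\]
The right hand side is nondecreasing in $\kappa$ and equals $10p/(9+p)$ for $\kappa=10/9$. Since $\theta\ge1/3$ implies $\kappa\ge10/9$, the inequality holds.

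\medskip
\emph{The case $0\le\theta<1/3$.} Now $k>2$. Let $\rho\in(0,\pi/8)$ be a small parameter. Let $\Gamma$ be the even, $2\pi$-periodic function with $\Gamma(\pi-t)=-\Gamma(t)$ and
\[
 \Gamma(t)=\sin2t+(\rho-t)_+\qquad(0\le t\le\pi/2).
\]
It is continuous, and $\Gamma(t)=\sum_{l\ge1\text{ odd}}b_l\cos lt$ with the absolutely summable coefficients
\[
 b_l=\frac4\pi\int_0^{\pi/2}\Gamma(t)\cos lt\,\mathrm dt=\frac4\pi\Big(\frac2{4-l^2}+\frac{1-\cos l\rho}{l^2}\Big).
\]
For $l\ge3$ we have $b_l<0$, because $2/(l^2-4)>2/l^2$. Define
\[
 M(\omega)=\sum_{j\equiv0,1\ (\mathrm{mod}\ 4)}b_{|2j+1|}\,e^{\ii j\omega}-\frac\rho4(1+w).
\]
In this sum $2j+1$ runs through the integers congruent to $1$ or $3$ modulo $8$. For each odd $l\ge1$ exactly one of $\pm l$ is of this form, and its sign is $\sqrt2\sin(l\pi/4)$. Therefore $e^{\ii t}M=G+\ii F$ with
\[
 G=\Gamma(t)-\frac\rho2\cos t,\qquad
 F=\sqrt2\sum_{l}b_l\sin\frac{l\pi}4\,\sin lt=\frac{\Gamma(t-\pi/4)-\Gamma(t+\pi/4)}{\sqrt2}.
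\]
In particular $\mu=G(0)=\rho/2$. Also $m_{-1}=-\rho/4$, and the other $m_j$ with $j\ne0$ are nonpositive. So $M$ is a multiplier. Since $q\le1/4$, the left hand side of \eqref{eq:m1} is at most $m_1+m_0/4$. This tends to $\frac8\pi(-\frac15+\frac1{12})<0$ as $\rho\to0$, so \eqref{eq:m1} holds for small $\rho$.

For $0\le t\le\pi/2$ we have $\Gamma(t+\pi/4)=\cos2t$ and $\Gamma(t-\pi/4)=|\cos2t|+(\rho-|t-\pi/4|)_+$. Hence
\[
 F=F_0+\frac{(\rho-|t-\pi/4|)_+}{\sqrt2},\qquad F_0:=\sqrt2\,(2p-1)_+ .
\]
So $\phi\ge0$. For $t\le\pi/4-\rho$ we have $\phi=0$, and \eqref{eq:phi} is trivial.

On $[\pi/8,\pi/2]$ the identity $R=G\cos t+F\sin t$ gives
\[
 \phi=\frac{F}{p\,\big(F+\chi(1-p)\big)},\qquad\chi:=2-\frac{\rho}{2\sin t}.
\]
As $\rho\to0$, we have $F\to F_0$ and $\chi\to2$ uniformly on this interval. Moreover $F_0\le\sqrt2\,p$ and $F_0+2(1-p)\ge1$. We can therefore fix $\rho$ so small that, for $\pi/4-\rho\le t\le\pi/2$,
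\begin{align}\label{eq:small}
 F\le\chi p,\qquad \phi\le\sqrt2\,(2-1/p)_++\frac1{20},\qquad kp\ge1 .
\end{align}
The last inequality uses $k>2$. The first one implies $\phi\le1$.

If $\phi\le3/4$, then $(1+\theta)\phi\le1$, and
\[
 \phi|E|^2=\phi+4\theta p(1+\theta)\phi\le kp\,\phi+4\theta p\le kp\,(\phi+2\theta).
\]
If $\phi>3/4$, then \eqref{eq:small} gives $2-1/p>0.7/\sqrt2>4/9>4\theta^2$. So $1+4\theta^2p\le2p$, and
\[
 \phi|E|^2=\phi(1+4\theta^2p)+4\theta p\phi\le2p\phi+4\theta p\le kp\,(\phi+2\theta).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:homotopy}}\label{app:homotopy}
\begin{proof}
We use the continuation argument of \cite{MR}. For $\nu\in[0,1]$ the data $(\nu K,\nu f,g_\lambda,h^*_\lambda)$ satisfy \eqref{eq:normal}. For every input $r$ they have a unique exact trajectory $z=T_\nu r$, because \eqref{eq:traj} determines first $y_n$ and then $x_n$ by a proximal step. The point $z_n$ depends only on $r_1,\dots,r_n$. Let $I$ be the set of those $\nu$ for which $T_\nu$ maps $\ell^2$ into $\ell^2$. We have to show that $1\in I$.

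The proximal maps of $g_\lambda$ and $h^*_\lambda$ fix $0$ and have Lipschitz constant $1/(1+\lambda)$. For $\nu=0$ this gives $\|z_n\|\le(\|z_{n-1}\|+\|r_n\|)/(1+\lambda)$. Hence $0\in I$.

Let $\nu\in I$, $r\in\ell^2$ and $z=T_\nu r$. By strong convexity, $\ip{u_n}{x_n}\ge\lambda\|x_n\|^2$ and $\ip{v_n}{y_n}\ge\lambda\|y_n\|^2$. Lemmas \ref{lem:positivity} and \ref{lem:frequency} give $\mu\lambda\|z\|_2^2\le J_g+J_h\le C\|r\|_2\|z\|_2$. So
\begin{align}\label{eq:gain}
 \|T_\nu r\|_2\le\Lambda\|r\|_2,
\end{align}
with a constant $\Lambda$ that does not depend on $\nu\in I$.

Now let $\nu\in I$, $\nu'\in[0,1]$, $r\in\ell^2$ and $z=T_{\nu'}r$. Then $z=T_\nu(r+(\nu-\nu')r')$, where
\[
 r'_n=\big(K^*y_n+\nabla f(x_{n-1}),\;-K(x_{n-1}+\theta\Delta x_{n-1})\big).
\]
Let $\Pi_N$ set all entries with index larger than $N$ to zero. Then $\|\Pi_Nr'\|_2\le C_1\|\Pi_Nz\|_2$, where $C_1>0$ depends only on $\theta,a_0,s$. Since $\Pi_NT_\nu=\Pi_NT_\nu\Pi_N$, inequality \eqref{eq:gain} yields
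\[
 \|\Pi_Nz\|_2\le\Lambda\|r\|_2+\Lambda C_1|\nu-\nu'|\,\|\Pi_Nz\|_2 .
\]
If $|\nu-\nu'|\le1/(2\Lambda C_1)$, then $\|\Pi_Nz\|_2\le2\Lambda\|r\|_2$ for all $N$, and so $\nu'\in I$. Finitely many such steps lead from $0$ to $1$.
\end{proof}

\end{document}
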